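\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\W}{\mathcal W}
\newcommand{\Y}{\mathcal Y}
\newcommand{\V}{\mathbb V}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\bb}{\mathfrak b}
\newcommand{\nn}{\mathfrak n}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\J}{\widehat J}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}

\begin{document}

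\title{Jordan blocks of $L(0)$ in logarithmic minimal models of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\W^\kappa$ be the universal principal $\W$-algebra of a simple Lie algebra $\g$ at a positive rational shifted level $\kappa=p/p'$. We determine the largest Jordan block of $L(0)$ produced by fusion of its Kac modules. For simply-laced $\g$ the size is
$1+\#\{\alpha>0: p\nmid \mathrm{ht}\,\alpha\}+\#\{\alpha>0: p'\nmid \mathrm{ht}\,\alpha\}$.
For every $\g$, at the level of any $\W$-minimal model, it is $\dim\g-\mathrm{rank}\,\g+1$. The maximum is attained on an explicit product of two Kac modules. The nilpotent rank three familiar from $\W_{p,p'}$ is the case $\g=\mathfrak{sl}_2$. We also obtain the sharp bound for the affine vertex algebra of the same level.
\end{abstract}

\maketitle

\section{Introduction}

Let $p,p'\ge2$ be coprime. The triplet algebra $\W_{p,p'}$ of \cite{FGST} is cut out of a lattice vertex algebra by two screening operators. Adamovi\'c and Milas \cite{AM2} used these operators to glue four lattice modules into a module of \emph{$L(0)$-nilpotent rank} three, that is, one whose largest Jordan block for $L(0)$ has size three. They conjectured that this rank is never exceeded, which now follows from Nakano's description of the projective covers \cite{Na}.

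The number three already belongs to the Virasoro subalgebra. The logarithmic minimal model is generated under fusion by the Kac modules \cite{PRZ,MRR,MS}, on which $L(0)$ is diagonalizable. The fusion computations of \cite{EF,RP} produce blocks of size two and three, and no larger ones.

The Virasoro algebra is the principal $\W$-algebra of $\mathfrak{sl}_2$. What replaces the number three for an arbitrary simple Lie algebra $\g$? The two screenings become two Langlands dual families of non-commuting operators, so the gluing of \cite{AM2} does not apply. Nor is there a structure theory of Fock modules comparable to that of Feigin and Fuchs. We know of no general result in higher rank, either for the existence of large blocks or for a bound on their size. In this paper we answer the question for every $\g$ and every positive rational level.

Let $\W^\kappa$ be the universal principal $\W$-algebra of $\g$ at level $\kappa-h^\vee$. Arakawa and Frenkel \cite{AF} attached a $\W^\kappa$-module $T_{\lambda,\mu}$ to each dominant weight $\lambda$ and dominant coweight $\mu$. We call these \emph{Kac modules}, since for $\mathfrak{sl}_2$ and $\kappa>0$ they are the modules of that name. Normalize the invariant form so that long roots have square length $2$, and put
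$$
n(\kappa)=\#\{\alpha\in\Delta_+:(\rho,\alpha)\notin\kappa\Z\},\qquad
\check n(\kappa)=\#\{\alpha\in\Delta_+:\kappa(\check\rho,\check\alpha)\notin\Z\}.
$$
For $\g$ simply-laced and $\kappa=p/p'$, these count the positive roots of height not divisible by $p$ and by $p'$, respectively.

\begin{theorem}\label{main}
Let $\kappa>0$ be rational. Every iterated fusion product of Kac modules for $\W^\kappa$ has $L(0)$-nilpotent rank at most
$$1+n(\kappa)+\check n(\kappa).$$
Equality holds for the module $T_{\nu,\check\nu}\boxtimes T_{\sigma,\tau}$, whose weights are given in Section \ref{sec-log}.
\end{theorem}

\begin{corollary}\label{cor}
Let $\kappa$ be the level of a $\W$-minimal model, that is, a nondegenerate admissible level. The maximal nilpotent rank is then $\dim\g-\mathrm{rank}\,\g+1$, and it is attained on $T_{\rho,\check\rho}\boxtimes T_{\sigma,\tau}$.
\end{corollary}

The proof also describes how the fusion products are built. Write $L_\lambda$ and $\check L_\mu$ for the finite-dimensional simple modules of $\g$ and of its Langlands dual $\check\g$.

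\begin{theorem}\label{flags}
For $\kappa>0$, the module $T_{\lambda_1,\mu_1}\boxtimes\cdots\boxtimes T_{\lambda_m,\mu_m}$ has a finite filtration whose factors are Kac modules. The multiplicity of $T_{\lambda,\mu}$ is
$[L_{\lambda_1}\otimes\cdots\otimes L_{\lambda_m}:L_\lambda]\cdot[\check L_{\mu_1}\otimes\cdots\otimes\check L_{\mu_m}:\check L_\mu]$.
\end{theorem}

The rule $T_{\lambda,0}\boxtimes T_{0,\mu}\cong T_{\lambda,\mu}$ was proved for the Virasoro algebra at $c_{p,p'}$ by McRae and Sopin \cite{MS}. For simply-laced $\g$ and irrational $\kappa$, where no logarithms occur, it is due to Creutzig, Dhillon and Nakatsuka \cite{CDN}.

Each family of screenings accounts for one term in Theorem \ref{main}, and a single family is governed by the affine algebra.

\begin{theorem}\label{affine}
Let $\kappa>0$ be rational. Consider the modules for the universal affine vertex algebra of $\g$ at level $\kappa-h^\vee$ whose generalized weight spaces are finite-dimensional and bounded below. Their maximal $L(0)$-nilpotent rank is $1+n(\kappa)$.
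\end{theorem}

Sections \ref{sec-kac} and \ref{sec-int} prepare the tools. These are the Langlands duality of Kac modules for $\kappa>0$, and intertwining operators obtained by twisting those of Kazhdan and Lusztig \cite{KL} with Li's $\Delta$-operator. In Section \ref{sec-fus} we show that the contributions of the two families to the nilpotent rank add up. Here we deform the level, as Tsuchiya and Wood \cite{TW} did for $\W_{p,p'}$.

The upper bound, in Section \ref{sec-upper}, rests on the Koszul grading of affine category $\mathcal O$ \cite{SVV} and a count of folded galleries. The lower bound, in Section \ref{sec-log}, uses non-semisimple Heisenberg modules as in \cite{AM1}. We take them with coefficients in the coinvariant algebra, as suggested by Soergel's description of the big projective module \cite{So1}. The required power of the nilpotent part of $L(0)$ is then detected by the degree of a Hessenberg variety.

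\section{The vertex algebra $\W^\kappa$ and its Kac modules}\label{sec-kac}

Fix $\g=\nn_-\oplus\h\oplus\nn$, with $\bb=\h\oplus\nn$ and $\bb_-=\h\oplus\nn_-$. Let $W$ be the Weyl group, $\ell$ the rank and $N=|\Delta_+|$. We identify $\h$ with $\h^*$, take $\kappa>0$ and write $\W=\W^\kappa$. A check marks the corresponding object for $\check\g$ at level $\check\kappa=1/(r\kappa)$, where $r$ is the lacing number.

Modules over $\W$ and over the affine vertex algebra have finite-dimensional generalized $L(0)$-eigenspaces, with weights bounded below. The nilpotent part $L_{nil}$ of $L(0)$ is a module endomorphism. We let $\delta(X)$ be the largest $k$ with $L_{nil}^k\ne0$ on $X$, so that the nilpotent rank is $\delta(X)+1$.

Intertwining operators may be logarithmic. One is \emph{surjective} if its coefficients span the target. Let $C_1(X)$ be the span of the vectors $w_{(-1)}x$ with $w$ of positive weight. By Huang \cite{H}, the $C_1$-cofinite modules are closed under the fusion product $\boxtimes$, which is associative and commutative, and
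\begin{equation}\label{nahm}
\dim (X_1\boxtimes X_2)/C_1(X_1\boxtimes X_2)\le \dim X_1/C_1(X_1)\cdot\dim X_2/C_1(X_2).
\end{equation}

\subsection*{Twisted reduction}
We follow \cite[Ch.~15]{FB} and \cite{AF}. Let $V$ be the universal affine vertex algebra at level $\kappa-h^\vee$. For a finite-dimensional $\g$-module $U$, let $\Ind U$ be the induced $V$-module, and put $\V_\lambda=\Ind L_\lambda$. A \emph{Weyl flag} is a finite filtration with factors $\V_\lambda$.

For a $V$-module $M$, let $C(M)=M\otimes\bigwedge$, where $\bigwedge$ is generated by the ghosts $\psi_\alpha,\psi^*_\alpha$, $\alpha\in\Delta_+$. A dominant coweight $\mu$ defines the differential
$$d_\mu=d_{st}+\chi_\mu,\qquad \chi_\mu=\sum_i\psi^*_{\alpha_i,\,1+\la\alpha_i,\mu\ra}.$$
Let $\J^a(z)$ be the current of $a\in\g$ with its ghost correction. For $a\in\h$ these currents commute with $d_{st}$ and generate a Heisenberg algebra $\pi$ of level $\kappa$. Put
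$$\Delta_\mu(z)=z^{-\J^\mu_0}\exp\Big(\sum_{n\ge1}\frac{\J^\mu_n}{n}(-z)^{-n}\Big).$$
Letting $C(V)$ act on $C(M)$ by $Y(\Delta_\mu(z)\,\cdot\,,z)$ turns $d_0$ into $d_\mu$. Hence $H_\mu(M)=H^0(C(M),d_\mu)$ is a module over $\W=H_0(V)$. The Kac modules are $T_{\lambda,\mu}=H_\mu(\V_\lambda)$.

Let $C_-(U)\subset C(\Ind U)$ be spanned by the monomials in $\J^a_{-n}$ ($a\in\bb_-$, $n\geq1$) and $\psi^*_{\alpha,-n}$ ($n\geq0$) applied to $U$. This is a subcomplex, and its inclusion is a quasi-isomorphism for $d_\mu$ and for $d_{st}$. It has no elements of negative ghost number, so its cocycles of ghost number $0$ are the cohomology classes.

We take $U$ to be $L_\lambda$ or a tensor product of two such modules, with highest weight $\lambda_0$. A monomial of $\h$-weight $\xi$ has
\begin{itemize}
\item an \emph{order}, the number of currents in it;
\item an \emph{energy}, minus the sum of its mode indices;
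\item a \emph{depth} $\la\lambda_0-\xi,\check\rho\ra$;
\item a \emph{degree}, equal to the energy plus $\la\lambda_0-\xi,\mu+\check\rho\ra$.
\end{itemize}
The degree is preserved by $d_\mu$ and has finite-dimensional homogeneous components. Let $F_m$ be the span of the monomials with $\text{order}+2\cdot\text{depth}\le m$. The \emph{symbol} of a vector is its leading term for this filtration.

We regard the $\J^a_{-n}$ as coordinates on $\bb[[t]]$ and the $\psi^*_{\alpha,-n}$ as coordinates on $\nn[[t]]$. Put $f_\mu=\sum_i t^{\la\alpha_i,\mu\ra}f_i$. The map $\mathrm{ad}\,f_\mu:\nn[[t]]\to\bb[[t]]$ is injective. Let $K_\mu$ be the kernel of its transpose. The following is the usual vanishing argument.

\begin{lemma}\label{koszul}
We have $d_\mu F_m\subset F_{m+1}$. The induced differential on symbols has cohomology $\Sym(K_\mu)\otimes U$, in ghost number $0$. Consequently $H^i(C(\Ind U),d_\mu)=0$ for $i\neq0$, and the symbols of $H_\mu(\Ind U)$ span $\Sym(K_\mu)\otimes U$.
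\end{lemma}

\begin{proof}
The operator $d_{st}$ preserves the weight and does not raise the order. The operator $\chi_\mu$ raises the depth by one and lowers the order by at least one. So only $\chi_\mu$ survives on symbols. There it is the Koszul differential of the transpose of $\mathrm{ad}\,f_\mu$, which is surjective.
\end{proof}

Thus $H_\mu$ is exact on modules with Weyl flags. For $\mu=0$ we recover that $\W$ is freely generated by $\ell$ fields, whose derivatives have symbols forming a basis of $K_0$. For a weight vector $u\in L_\lambda$, choose $a_u\in T_{\lambda,0}$ with symbol $u$. These vectors span $T_{\lambda,0}$ modulo $C_1$, so
\begin{equation}\label{c1axis}
\dim T_{\lambda,0}/C_1(T_{\lambda,0})\le\dim L_\lambda .
\end{equation}
The operator $L(0)$ is diagonalizable on $T_{\lambda,\mu}$, and by \cite[\S4.3]{AF}
\begin{equation}\label{char}
\ch T_{\lambda,\mu}=\frac{\sum_{w\in W}\sgn(w)\,q^{h(w(\lambda+\rho)-\kappa(\mu+\check\rho))}}{\prod_{n\geq1}(1-q^n)^\ell},\qquad
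h(\gamma)=\frac{|\gamma|^2-|\rho-\kappa\check\rho|^2}{2\kappa}.
\end{equation}

\subsection*{Realization in Fock spaces}
Let $\mathcal F_\gamma$ be the Fock module of $\pi$ with weight $\gamma-\rho+\kappa\check\rho$. The Zhu algebra $A(\W)$ is $\C[\h]^W$, and it acts on the top of $\mathcal F_\gamma$ by evaluation at $\gamma$ \cite{Ar}. In particular $L(0)$ acts there by $h(\gamma)$. Projection of $C_-(L_\lambda)$ to its part of weight $\lambda$ gives a homomorphism, the Miura map,
$$\varphi:T_{\lambda,\mu}\longrightarrow\mathcal F_\gamma,\qquad\gamma=\lambda+\rho-\kappa(\mu+\check\rho).$$
The rescaling $\J^a\mapsto-\J^a/\kappa$ identifies $\pi$ with $\check\pi$, and it identifies $\W$ with $\check\W$ by Feigin--Frenkel duality. The dual Miura map sends $\check T_{\mu,\lambda}$ to the same $\mathcal F_\gamma$.

For irrational $\kappa$, the modules $T_{\lambda,\mu}$ and $\check T_{\mu,\lambda}$ are irreducible and isomorphic \cite[Theorems 2.2, 2.3]{AF}. The isomorphism can fail at rational levels \cite[\S4.4]{AF}. We need to know that it holds at the positive ones, which we check by a variant of Kostant's Casimir argument.

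\begin{proposition}\label{dual}
For $\kappa>0$ the map $\varphi$ is injective, and $T_{\lambda,\mu}\cong\check T_{\mu,\lambda}$.
\end{proposition}

\begin{proof}
In a nonzero $d_\mu$-cocycle, a weight component of minimal depth is a $d_{st}$-cocycle. For injectivity it is therefore enough to show that a nonzero $d_{st}$-cocycle $c\in C_-(L_\lambda)$ of ghost number $0$ and weight $\xi$ has $\xi=\lambda$.

On the terms of top order, $d_{st}$ acts as the Chevalley--Eilenberg differential of $\nn[[t]]$. So the top-order part of $c$ is an $\nn[[t]]$-equivariant polynomial map $\bb[[t]]\to L_\lambda$. An element of $\bb[[t]]$ with regular semisimple constant term is conjugate under $\exp\nn[[t]]$ into $\h[[t]]$. Hence this map is nonzero on $\h[[t]]$. The coordinates on $\h[[t]]$ have weight zero, so $\xi$ is a weight of $L_\lambda$.

The sum of the Sugawara and ghost conformal vectors is $d_{st}$-closed of $\h$-weight zero. It is thus cohomologous to a conformal vector of $\pi$. Comparing the two on the highest weight vectors of all Weyl modules, we see that the latter acts on a Heisenberg vacuum of weight $\xi$ by $(\xi,\xi+2\rho)/2\kappa$.

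The cocycles of weight $\xi$ form a $\pi$-module. One of minimal energy $e\ge 0$ is a Heisenberg vacuum, and therefore
$$2\kappa e=|\xi+\rho|^2-|\lambda+\rho|^2 .$$
The right side is negative for every weight $\xi\ne\lambda$ of $L_\lambda$. Since $\kappa>0$, we get $\xi=\lambda$.

In each degree, $T_{\lambda,\mu}$ is the kernel of a matrix of constant rank depending polynomially on $\kappa$. By injectivity, its image in the Fock space varies continuously with $\kappa>0$. The same holds for $\check T_{\mu,\lambda}$. For irrational $\kappa$ both images are the submodule generated by the top vector, so they agree for all $\kappa>0$.
\end{proof}

\section{Construction of intertwining operators}\label{sec-int}

We recall the product of Kazhdan and Lusztig \cite{KL} in a form valid at our levels. Let $M_1,M_2$ have Weyl flags, and place them at the points $t=1$ and $t=0$. A central extension of $\Gamma=\g\otimes\C[t,t^{-1},(t-1)^{-1}]$ acts on $M_1\otimes M_2$.

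Write $\Gamma=\Gamma_-\oplus\g[t]$, where $\Gamma_-$ consists of the functions vanishing at $\infty$. The module $M_1\otimes M_2$ is free of finite rank over $U(\Gamma_-)$. Filter it by the total order of vanishing at $\infty$, and let $\widehat M$ be the completion. The affine Lie algebra acts on $\widehat M$. For $M_1=\V_\lambda$ and $M_2=\V_\nu$ we have $\gr\widehat M=\Ind(L_\lambda\otimes L_\nu)$.

The Sugawara operator $L(0)$ converges on $\widehat M$ and preserves the filtration. Its eigenvalues on the successive quotients tend to $+\infty$. Hence $\widehat M$ is the product of its finite-dimensional generalized eigenspaces. Their direct sum is a $V$-module $M_1*M_2$.

By freeness, $*$ is exact in each variable. The module $\V_\lambda*\V_\nu$ is free over $U(t^{-1}\g[t^{-1}])$ on a graded $\g$-submodule isomorphic to $L_\lambda\otimes L_\nu$. Ordering these generators by conformal weight gives a Weyl flag with $[L_\lambda\otimes L_\nu:L_\xi]$ factors $\V_\xi$. In particular $\V_\lambda*V\cong\V_\lambda$.

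The map $M_1\otimes M_2\to\widehat M$ satisfies the Jacobi identity for the currents, which generate $V$. It is thus a $P(1)$-intertwining map, that is, the value at $z=1$ of an intertwining operator \cite{HLZ}. Tensor this operator with the vertex operator of $\bigwedge$, and call the result $\Y_C$. By \cite{Li1}, the operator $\Y_C(\Delta_\mu(z)\,\cdot\,,z)$ intertwines the twisted actions of $C(V)$. It is therefore compatible with the differentials and induces an intertwining operator
$$\Y_\mu\quad\text{of type}\quad\binom{H_\mu(M_1*M_2)}{H_0(M_1)\ \ H_\mu(M_2)} .$$

\begin{proposition}\label{surj}
The operator $\Y_\mu$ is surjective. If $M_1,M_2$ are Weyl modules, then $\Y_\mu(a,z)b\neq0$ whenever $a\neq0$ and $b\ne0$.
\end{proposition}

\begin{proof}
By exactness we may assume $M_1=\V_\lambda$ and $M_2=\V_\nu$. Put $U=L_\lambda\otimes L_\nu$ and $M=M_1*M_2$.

The filtration of $\widehat M$ and the ghost energy define a decreasing filtration of $C(M)$ by degree. Let $\widehat C$ be the completion, taken in each $\h$-weight separately. Both $d_\mu$ and $L(0)$ preserve the filtration, which is finite on each generalized eigenspace. The associated graded complex is $C(\Ind U)$, so Lemma \ref{koszul} gives $\gr H_\mu(M)=H_\mu(\Ind U)$.

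The $L(0)$-components of a cocycle in $\widehat C$ are cocycles in $C(M)$, and taking components commutes with passing to $\gr$. So it is enough to prove two statements:
\begin{itemize}
\item[(i)] Every homogeneous cocycle $c\in C_-(U)$ of ghost number $0$ is the term of lowest degree of a finite sum $\sum\Y_\mu(a_j,1)b_j$.
\item[(ii)] For $a,b\neq0$, the term of lowest degree of the cocycle $\Y_\mu(a,1)b$ is a nonzero element of $C_-(U)$.
\end{itemize}

Let $E\subset\widehat C$ be the closed span of the monomials in $\J^a_{-n}$ ($a\in\bb_-$) and $\psi^*_{\alpha,-n}$ applied to $U$. It is a subcomplex with $\gr E=C_-(U)$. For $a\in\bb_-$ and $u\in L_\lambda$ we have
\begin{align*}
\Y_C(\J^a_{-n-1}x,z)&=\tfrac1{n!}:\!\partial^n\J^a(z)\,\Y_C(x,z)\!:\,,\\
[\J^a_m,\Y_C(u,z)]&=z^m\,\Y_C(au,z).
\end{align*}
Hence $\Y_C(x,1)y\in E$ for $x\in C_-(L_\lambda)$ and $y\in C_-(L_\nu)$ of ghost number $0$. Weights add, and the order is at most the sum of the orders. The part of top order is $(e^{\partial}\bar x)\,\bar y$, where $\bar x,\bar y$ are the top-order parts of $x,y$ and $\partial$ is the translation derivation of the symmetric algebra.

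The completed symmetric algebra is a domain, and $\Delta_\mu(1)$ is invertible on $C_-(L_\lambda)$. This proves (ii).

For (i), let $D$ be the degree of $c$. Work in the finite-dimensional complex $E/E_{>D}$, where $c$ is a cocycle. Define $F_m$ on it as before. As in Lemma \ref{koszul}, the symbol of any cocycle of ghost number $0$ lies in $\Sym(K_\mu)\otimes U$. It therefore has the form $\sum u_j\otimes\bar b_j$, with $u_j\in L_\lambda$ weight vectors and $\bar b_j$ symbols of elements $b_j\in T_{\nu,\mu}$.

The operator $\Delta_\mu(1)$ preserves each $F_m$ and fixes $L_\lambda$. So the cocycle $\sum\Y_\mu(a_{u_j},1)b_j$ has the same symbol. Subtracting it and repeating, we reach zero after finitely many steps. Applied to $c$, this proves (i).
\end{proof}

\section{Fusion of Kac modules}\label{sec-fus}

A \emph{Kac flag} is a finite filtration whose factors are Kac modules. For $X$ with a Kac flag, put $s(X)=\lim_{q\to1^-}\ch X/\ch\W$. By \eqref{char} and Weyl's formulas, $s(T_{\lambda,\mu})=\dim L_\lambda\cdot\dim\check L_\mu$.

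\begin{lemma}\label{size}
Let $Z\to X$ be a surjection, where $X$ has a Kac flag and $\dim Z/C_1(Z)\le s(X)$. Then it is an isomorphism.
\end{lemma}

\begin{proof}
For Li's filtration \cite{Li2}, $\gr\W$ is a polynomial ring, and $\gr Z$ is a quotient of a graded free $\gr\W$-module $G$ of rank $s(X)$. A nonzero homogeneous element of the kernel of $G\to\gr Z\to\gr X$ would generate a copy of $\gr\W$. That would give $\lim\ch X/\ch\W\le s(X)-1$. So the kernel is zero.
\end{proof}

\begin{proposition}\label{fusion}
If $M_1,M_2$ have Weyl flags, then $\Y_\mu$ induces an isomorphism
$H_0(M_1)\boxtimes H_\mu(M_2)\cong H_\mu(M_1*M_2)$.
In particular, $T_{\lambda,0}\boxtimes T_{0,\mu}\cong T_{\lambda,\mu}$.
\end{proposition}

\begin{proof}
By Proposition \ref{dual} and \eqref{c1axis} for $\check\g$, we have $\dim T_{0,\mu}/C_1\le\dim\check L_\mu$. Now \eqref{nahm}, Proposition \ref{surj} and Lemma \ref{size} give the last assertion, together with $\dim T_{\lambda,\mu}/C_1\le s(T_{\lambda,\mu})$. The bound $\dim X/C_1(X)\le s(X)$ then holds for every $X$ with a Kac flag. The same three results give the general case.
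\end{proof}

\subsection*{Deformation of the level}
Let $R=\C[[\ep]]$ and $K=\C((\ep))$. The constructions made so far are linear algebra on finite-dimensional pieces, with coefficients polynomial in $\kappa^{\pm1}$. They can be carried out over $R$ at level $\kappa+\ep$, if eigenvalues of $L(0)$ are grouped by their residues modulo $\ep$.

We obtain modules $X_R$ whose weight spaces are free of finite rank, with $X_R/\ep X_R=X$. Surjectivity lifts by Nakayama's lemma. Proposition \ref{dual} lifts because it is an equality of subspaces valid for all $\kappa>0$. Over $K$ the level is transcendental, so Weyl flags split and Kac modules are irreducible.

\begin{proposition}\label{mixed}
Let $M$ and $\check M$ be iterated $*$-products of Weyl modules for $\g$ and $\check\g$. Put $A=H_0(M)$ and $B=\check H_0(\check M)$, with flag factors $T_{\lambda_i,0}$ and $T_{0,\mu_j}$. Then $A\boxtimes B$ has a Kac flag with factors $T_{\lambda_i,\mu_j}$, and
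$$\delta(A\boxtimes B)=\delta(A)+\delta(B).$$
\end{proposition}

\begin{proof}
We have $A_K=\bigoplus_i T_{\lambda_i,0,K}$ and $B_K=\bigoplus_jT_{0,\mu_j,K}$. Let $\Y$ be the direct sum of the operators $\Y_{\mu_j}$, with values in $X_K=\bigoplus_{i,j}T_{\lambda_i,\mu_j,K}$.

At every level, the lowest weight of $T_{\lambda,\mu}$ minus those of $T_{\lambda,0}$ and $T_{0,\mu}$ is $-\la\lambda,\mu\ra$. So $\Y$ involves only rational powers of $z$ independent of $\ep$, and no logarithms.

Let $X_R\subset X_K$ be the $R$-span of the coefficients of $\Y(a,z)b$ for $a\in A_R$, $b\in B_R$. Since $A_R$ and $B_R$ are finitely generated over $\W_R$, we have $X_R\subset\ep^{-m}\bigoplus T_{\lambda_i,\mu_j,R}$ for some $m$. Also $X_R$ spans $X_K$. Hence $X=X_R/\ep X_R$ has character $\sum\ch T_{\lambda_i,\mu_j}$. Moreover $\Y$ reduces to a surjective intertwining operator $A\times B\to X$ without logarithms.

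Let $(A_i)$ and $(B_j)$ be the two flags. Filter $A\boxtimes B$ lexicographically by the images of $A_{i-1}\boxtimes B$ and $A_i\boxtimes B_j$. The $(i,j)$ factor is a quotient of $T_{\lambda_i,0}\boxtimes T_{0,\mu_j}=T_{\lambda_i,\mu_j}$. Comparing characters, we find that $A\boxtimes B\cong X$ and that each factor is all of $T_{\lambda_i,\mu_j}$.

Let $a\in A_i\setminus A_{i-1}$ and $b\in B_j\setminus B_{j-1}$. By Proposition \ref{surj}, $\Y(a,z)b$ has nonzero image in the $(i,j)$ factor. Thus $\Y(a,z)b\neq0$ for all nonzero $a,b$.

The absence of logarithms gives
$$L_{nil}\Y(a,z)b=\Y(L_{nil}a,z)b+\Y(a,z)L_{nil}b .$$
With $k=\delta(A)$ and $l=\delta(B)$, it follows that $L_{nil}^{k+l+1}=0$ on $X$, and that
$$L_{nil}^{k+l}\,\Y(a,z)b=\binom{k+l}{k}\Y(L_{nil}^ka,z)L_{nil}^lb .$$
The right side is nonzero for suitable $a$ and $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flags}]
Put $M=\V_{\lambda_1}*\cdots*\V_{\lambda_m}$ and $\check M=\check\V_{\mu_1}*\cdots*\check\V_{\mu_m}$. Use Propositions \ref{dual} and \ref{fusion}, for $\g$ and for $\check\g$, together with the associativity and commutativity of $\boxtimes$. They give
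\begin{equation}\label{factor}
T_{\lambda_1,\mu_1}\boxtimes\cdots\boxtimes T_{\lambda_m,\mu_m}\cong H_0(M)\boxtimes\check H_0(\check M).
\end{equation}
Now apply Proposition \ref{mixed}.
\end{proof}

\section{A bound for the nilpotent rank}\label{sec-upper}

From now on $\kappa$ is rational. For a root $\alpha$, write $2\kappa/(\alpha,\alpha)=p_\alpha/p'_\alpha$ in lowest terms. The vectors $p_\alpha\alpha$ form a root system $\Delta^*$, proportional to $\Delta$ or to its dual. Let $Q^*$ be its root lattice and $\rho^*=\sum p_{\alpha_i}\omega_i$ its Weyl vector.

An affine weight of shifted level $\kappa$ with integral finite part has integral Weyl group $W_a=W\ltimes Q^*$. This group acts on $\rho$-shifted finite parts, with closed fundamental alcove
$$\mathcal A=\{\xi:0\le\la\xi,\check\alpha\ra\le p_\alpha\ \text{ for all }\alpha>0\}.$$
For an integral weight $\xi$, put $m(\xi)=\#\{\alpha>0:p_\alpha\nmid\la\xi,\check\alpha\ra\}$. This number is $W_a$-invariant, and $N-m(\xi)$ counts the reflections of $W_a$ fixing $\xi$.

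The condition $p_\alpha\mid\la\xi,\check\alpha\ra$ means $(\xi,\alpha)\in\kappa\Z$, so $m(\rho)=n(\kappa)$. For dominant $\lambda$, the product $\prod_{\alpha>0}\sin\pi t(\lambda+\rho,\alpha)/\sin\pi t(\rho,\alpha)$ is a character value and hence is entire in $t$. Looking at $t=1/\kappa$, we get
\begin{equation}\label{mbound}
m(\lambda+\rho)\le n(\kappa).
\end{equation}

A $V$-module lies in affine category $\mathcal O$ if the degree operator acts by minus the semisimple part of $L(0)$. Consider the block of $\V_\lambda$. It contains a dominant weight $\Lambda$. The stabilizer of $\Lambda$ is a finite parabolic subgroup $W_I\subset W_a$, whose longest element $w_I$ has length $N-m(\lambda+\rho)$.

Let ${}^f W_a$ be the set of elements minimal in their cosets $Wx$. The $\g$-locally finite simple modules of the block are labelled by the $x\in{}^fW_a$ that are maximal in $xW_I$. Each has a projective cover $\mathcal P(x)$ among the $\g$-locally finite modules. Let $n_{y,x}\in\Z[v]$ be the antispherical Kazhdan--Lusztig polynomials of $(W_a,W)$, normalized as in \cite[\S3]{So2}. We use the following known result.

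\begin{theorem}[\cite{Fi,SVV}]\label{graded}
The algebra $\End\mathcal P(x)$ has a grading with Hilbert series $\sum_y n_{y,x}(v)^2$. The sum is over the $y\in{}^fW_a$ that are maximal in $yW_I$.
\end{theorem}

This is the affine form of \cite[\S3.11]{BGS}. By \cite[Theorem 11]{Fi} the block depends only on the pair $(W_a,W_I)$, so $\Lambda$ may be taken integral. In that case \cite{SVV} shows that the truncated parabolic singular blocks are standard Koszul, and that Koszul duality exchanges the parabolic and singular types. The graded multiplicities in Verma modules are then the Kazhdan--Lusztig polynomials $h_{y,x}$. In Weyl modules they are $\sum_{w\in W}(-v)^{l(w)}h_{wy,x}=n_{y,x}$ \cite[Proposition 3.4]{So2}. Graded BGG reciprocity gives the series.

Unlike the $h_{y,x}$, the polynomials $n_{y,x}$ have bounded degree. The count below is in the spirit of \cite{Lu2,GL}.

\begin{lemma}\label{degree}
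For all $x,y\in{}^fW_a$ we have $\deg n_{y,x}\le N$. If $x,y$ are maximal in their cosets modulo $W_I$, then $\deg n_{y,x}\le N-l(w_I)$.
\end{lemma}

\begin{proof}
Let $N_y$ be the standard basis of the antispherical module. The element $\sum_yn_{y,x}N_y$ is bar-invariant, and $\overline{n_{y,x}}\in\Z[v^{-1}]$. So it suffices to show that the coefficients of each $\overline{N_y}$ have degree at most $N$.

For a reduced word $y=s_1\cdots s_k$ we have $\overline{N_y}=N_eH_{s_1}^{-1}\cdots H_{s_k}^{-1}$, where
$$N_xH_s^{-1}=\begin{cases}N_{xs}+(v-v^{-1})N_x&xs>x,\ xs\in{}^fW_a,\\ N_{xs}&xs<x,\\ -v^{-1}N_x&xs\notin{}^fW_a.\end{cases}$$
The alcoves $s_1\cdots s_j\mathcal A$ form a minimal gallery in the dominant chamber. Its $j$-th step crosses a hyperplane in the direction of a positive root $\beta_j$.

A term of the expansion is a sequence $x_0=e,x_1,\dots,x_k$ with $x_j\in\{x_{j-1},x_{j-1}s_j\}$. Write $x_j=g_js_1\cdots s_j$, and let $u_j\in W$ be the linear part of $g_j$. The step from $x_{j-1}\mathcal A$ to $x_{j-1}s_j\mathcal A$ has direction $u_{j-1}\beta_j$. If $x_j\ne x_{j-1}$, then $u_j=u_{j-1}$ and the factor is $1$. Otherwise $u_j=u_{j-1}s_{\beta_j}$, and there are two cases.

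When the factor is $v-v^{-1}$, the root $u_{j-1}\beta_j$ is positive, so $l(u_j)\ge l(u_{j-1})+1$. When the factor is $-v^{-1}$, the step leaves the dominant chamber. Then $-u_{j-1}\beta_j$ is simple, so $l(u_j)=l(u_{j-1})-1$. The term therefore has degree at most $l(u_k)\le N$.

For the last claim, recall that $n_{ys,x}=v\,n_{y,x}$ when $xs<x$ and $ys<y$. Hence $n_{yw_I,x}=v^{l(w_I)}n_{y,x}$.
\end{proof}

\begin{proposition}\label{upper}
Every $V$-module $M$ satisfies $\delta(M)\le n(\kappa)$. Every iterated fusion product $X$ of Kac modules satisfies $\delta(X)\le n(\kappa)+\check n(\kappa)$.
\end{proposition}

\begin{proof}
Each $n_{y,x}$ is even or odd, and it has no constant term unless $y=x$. By Theorem \ref{graded} and Lemma \ref{degree}, $\End\mathcal P(x)$ lives in the degrees $0,2,\dots,2m(\lambda+\rho)$, with only the scalars in degree $0$. The nilpotent element $L_{nil}$ thus lies in degrees at least $2$. By \eqref{mbound}, its $(n(\kappa)+1)$-st power vanishes. Every $M$ is a quotient of a direct sum of modules $\mathcal P(x)$, which proves the first claim.

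The operator $L_{nil}$ on $H_\mu(M)$ is induced by the one on $M$. So the second claim follows from the first, applied to $\g$ and $\check\g$, by \eqref{factor} and Proposition \ref{mixed}.
\end{proof}

\section{Logarithmic $\W^\kappa$-modules of maximal rank}\label{sec-log}

Define the dominant weight $\sigma$ and the dominant coweight $\tau$ by
$$\sigma+\rho=\sum_i p_{\alpha_i}\omega_i,\qquad\tau+\check\rho=\sum_i p'_{\alpha_i}\check\omega_i .$$
Then $\sigma+\rho=\kappa(\tau+\check\rho)=\rho^*$, so the top of $T_{\sigma,\tau}$ has parameter $\gamma=0$. Let $\nu$ be the point of $\mathcal A$ that is $W_a$-conjugate to $\rho$. It is a dominant integral weight with $m(\nu)=n(\kappa)$. Define $\check\nu$ in the same way for $\check\g$.

\begin{lemma}\label{steinberg}
The module $T_{\sigma,\tau}$ is irreducible.
\end{lemma}

\begin{proof}
Let $\mathbf M(\gamma)$ be the Verma module of $\W$ with parameter $\gamma\in\h/W$, and $\mathbf L(\gamma)$ its simple quotient. Consider the affine block of the dominant weight with shifted level $\kappa$ and finite part $-\rho$. Its stabilizer is $W$.

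Arakawa's reduction \cite{Ar} is exact and sends Verma modules to Verma modules. It sends a simple module to a simple module if the finite part of its highest weight is antidominant, and to zero otherwise. In this block the surviving simple modules are labelled by the longest elements $n_\zeta$ of the double cosets $W\zeta W$, for $\zeta\in Q^*$ dominant.

By \cite{KT} and \cite[Theorem 6.1]{Lu1}, we get for dominant $\zeta,\zeta'\in Q^*$
$$[\mathbf M(\zeta'):\mathbf L(\zeta)]=P_{n_{\zeta'},n_\zeta}(1)=\dim L^*_\zeta[\zeta'].$$
Here $L_\zeta^*$ is the simple module of highest weight $\zeta$ for the root system $\Delta^*$. The two outer terms are $W$-invariant in $\zeta'$. By \eqref{char} and Weyl's character formula,
$$\ch T_{\sigma,\tau}=\sum_\zeta\Big(\sum_{w}\sgn(w)\dim L^*_\zeta[w\rho^*-\rho^*]\Big)\ch\mathbf L(\zeta)=\ch\mathbf L(0).$$
Since $\mathbf L(0)$ is a subquotient of $T_{\sigma,\tau}$, the two are equal.
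\end{proof}

For a module $Z$, let $\overline Z$ be its quotient by the images of all weight-raising modes. The Zhu algebra $\C[\h]^W$ acts on $\overline Z$. We write $\overline Z_\nu$ for the generalized eigenspace at the point $W\nu$. The next estimate goes back to \cite{FZ}.

\begin{lemma}\label{top}
Let $\Y:B\times M\to Z$ be surjective, where $M$ is a quotient of a Verma module. Then $\dim\overline Z\le\dim B/C_1(B)$.
\end{lemma}

\begin{proof}
Let $x$ be in the graded dual of $\overline Z$, and put $f(a,m)=\la x,\Y(a,1)m\ra$. By surjectivity, $f$ determines $x$. The commutator formula moves weight-raising modes from $m$ to $a$. So $f$ is determined by $f(\,\cdot\,,v)$, where $v$ is the top vector of $M$.

For $w\in\W$ of weight $k>0$, the Jacobi identity with the function $t^{k-1}/(t-1)$ gives
$$\sum_{i\geq0}\binom{k-1}{i}f(w_{(i-1)}a,v)=f(a,w_{(k-1)}v).$$
The zero mode $w_{(k-1)}$ acts on $v$ by a scalar. By induction on the weight, $f(\,\cdot\,,v)$ is determined by its values on a graded complement of $C_1(B)$.
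\end{proof}

Put $X=T_{\nu,0}\boxtimes T_{\sigma,\tau}=H_\tau(\V_\nu*\V_\sigma)$. Its deformation $X_K$ is a direct sum of modules $T_{\sigma+\beta,\tau,K}$, with $\beta$ a weight of $L_\nu$. The top of such a summand has parameter $\beta-(\ep/\kappa)\rho^*$.

For $\beta\in W\nu$, the multiplicity of $L_{\sigma+\beta}$ in $L_\nu\otimes L_\sigma$ is one if $\sigma+\beta$ is dominant. So the extremal weights that occur are those in
$$\mathcal E=\{\beta\in W\nu:\ \sigma+\beta\text{ is dominant}\},$$
each once. Project $X_R$ to the tops of these summands. The image is a lattice $\mathcal M\subset K^{\mathcal E}$ stable under $A(\W_R)$, and $\mathcal M/\ep\mathcal M$ is a quotient of $\overline X_\nu$.

\begin{lemma}\label{cyclic}
The $A(\W_R)$-module $\mathcal M$ is cyclic.
\end{lemma}

\begin{proof}
We compare $X$ with two other targets of intertwining operators from $T_{\nu,0}$. Put $d=\dim L_\nu$.

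First, define $\sigma',\tau'$ by $\sigma'+\rho=\kappa(\tau'+\check\rho)=2\rho^*$. Since $\nu\in\mathcal A$, the weight $\sigma'+\beta$ is dominant for every weight $\beta$ of $L_\nu$. So $H_{\tau'}(\V_\nu*\V_{\sigma'})_K$ has exactly $d$ summands, one for each weight $\beta$ counted with multiplicity.

Let $M'_R\subset T_{\sigma',\tau',R}$ be generated by the top vector. It spans $T_{\sigma',\tau',K}$, which is irreducible. Let $X'_R$ be the span of the components of $\Y_{\tau'}(a,1)b$ for $a\in T_{\nu,0,R}$ and $b\in M'_R$. It is a lattice in that sum of $d$ modules.

Reducing modulo $\ep$ gives a quotient $M'$ of $\mathbf M(0)$ and a surjective operator $T_{\nu,0}\times M'\to X'$. Projection of $X'_R$ to the $d$ tops shows that $\overline{X'}$ has a quotient of dimension $d$, whose part at $W\nu$ has dimension $|W\nu|$.

Second, let $\mathcal C=\C[\h]/(\C[\h]^W_+)$ be the coinvariant algebra, and $\eta\in\h\otimes\mathcal C$ its tautological point. Let $\mathcal F_{\gamma+\eta}$ be the Fock module with coefficients in $\mathcal C$ and parameter $\gamma+\eta$. Its top is $\mathcal C$, on which $f\in\C[\h]^W$ acts as multiplication by $f(\gamma+\eta)$. Since $f(\eta)=f(0)$, the vector $1\in\mathcal F_\eta$ generates a quotient of $\mathbf M(0)$.

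The Heisenberg vertex operators and the Miura map give a logarithmic intertwining operator $T_{\nu,0}\times\mathcal F_\eta\to\mathcal F_{\nu+\eta}$. The vector $1\in\mathcal F_{\nu+\eta}$ is one of its coefficients on the two top vectors. The map $\h/W_\nu\to\h/W$ is \'etale at $\nu$, where $W_\nu$ is the stabilizer of $\nu$. So the vector $1$ generates the $\C[\h]^W$-module $\mathcal C^{W_\nu}$, of dimension $|W\nu|$.

Now let $M\subset T_{\sigma,\tau}\oplus M'\oplus\mathcal F_\eta$ be generated by the sum of the three top vectors. It is a quotient of $\mathbf M(0)$. Let $Z\subset X\oplus X'\oplus\mathcal F_{\nu+\eta}$ be spanned by the coefficients of the sum of the three operators on $T_{\nu,0}\times M$. Then $Z$ maps onto $X'$, and also onto $X$ by Lemma \ref{steinberg}.

By Lemma \ref{top} and \eqref{c1axis}, $\dim\overline Z\le d$. Comparison with $X'$ gives $\dim\overline Z_\nu=|W\nu|$. The image of $\overline Z_\nu$ in the top of $\mathcal F_{\nu+\eta}$ contains $\mathcal C^{W_\nu}$, which has the same dimension. Hence $\overline Z_\nu\cong\mathcal C^{W_\nu}$ is cyclic. So is its quotient $\mathcal M/\ep\mathcal M$, and Nakayama's lemma finishes the proof.
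\end{proof}

\begin{proposition}\label{lower}
We have $\delta(T_{\nu,0}\boxtimes T_{\sigma,\tau})\ge n(\kappa)$.
\end{proposition}

\begin{proof}
Put $k=n(\kappa)=m(\nu)$. By Lemma \ref{cyclic}, $\mathcal M$ is isomorphic to the image $O$ of $A(\W_R)$ in $R^{\mathcal E}$. An element of $O$ is a tuple $\big(f(\beta-(\ep/\kappa)\rho^*)\big)_{\beta\in\mathcal E}$ with $f\in R[\h]^W$. Let $f_0\in O$ be the image of $L(0)-h(\nu)$. It is enough to show that $f_0^k\notin\ep O$. We do this by constructing an $R$-linear map $\Phi:O\to R$ such that $\Phi(f_0^k)$ is a unit.

Let $S_0$ and $S_1$ be the sets of positive roots $\alpha$ with $\la\nu,\check\alpha\ra=0$ and $\la\nu,\check\alpha\ra=p_\alpha$, respectively. The polynomial
$$D(x)=\prod_{\alpha\in S_0}\la x,\check\alpha\ra\prod_{\alpha\in S_1}\big(\la x,\check\alpha\ra+p_\alpha\big)$$
has degree $N-k$. Write $x_w=w^{-1}\rho^*$ and set
$$\Phi(f)=\ep^{-k}\sum_{w\in W}\sgn(w)\,D(x_w)\,f\big(\nu-(\ep/\kappa)x_w\big).$$

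Suppose $w\nu\notin\mathcal E$. Then $\la w\nu,\check\alpha_i\ra=-p_{\alpha_i}$ for some $i$. The root $\alpha=-w^{-1}\alpha_i$ lies in $S_1$, and $\la x_w,\check\alpha\ra=-p_\alpha$, so $D(x_w)=0$. Since $f$ is $W$-invariant, $\Phi(f)$ therefore depends only on the image of $f$ in $O$.

The coefficient of $\ep^j$ in $f(\nu-(\ep/\kappa)x)$ has degree at most $j$ in $x$. Antisymmetrization kills polynomials of degree less than $N$. Hence $\Phi(f)\in R$.

By the formula for $h(\gamma)$, the value of $f_0$ at $\nu-(\ep/\kappa)x_w$ is $\ep\big(c-(\nu,x_w)/\kappa^2\big)+O(\ep^2)$, with $c$ independent of $w$. So
$$\Phi(f_0^k)\equiv(-\kappa^{-2})^k\sum_w\sgn(w)\,G(x_w)\pmod\ep,\qquad G(x)=(\nu,x)^k\prod_{\alpha\in S_0\cup S_1}\la x,\check\alpha\ra .$$

It remains to see that this sum is nonzero. Let $\g'$ be the simple Lie algebra with roots $\check\alpha/p_\alpha$. Since $\rho^*$ is regular, the sum is a nonzero multiple of the integral of the class $G$ over the flag variety of $\g'$. The element $\nu$ grades $\g'$ with degrees in $[-1,1]$. Let $\mathcal X$ be the partial flag variety of the parabolic subalgebra $\g'_{\le0}$. It has dimension $N-|S_0|$, and $(\nu,\cdot)$ is an ample class on it.

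The quotient $\g'/\g'_{<1}$ defines a globally generated vector bundle $\mathcal V$ on $\mathcal X$, with Chern roots $\check\alpha/p_\alpha$ for $\alpha\in S_1$. The product over $S_0$ is a positive multiple of the Euler class of the fibres over $\mathcal X$. So our integral is a nonzero multiple of
$$\int_{\mathcal X}c_{top}(\mathcal V)\,(\nu,\cdot)^k .$$
A general element of $\g'$ is regular semisimple, and the section of $\mathcal V$ that it defines vanishes at a torus-fixed point. By Bertini's theorem its zero locus, a Hessenberg variety \cite{DPS}, is then nonempty and smooth of dimension $k$. The last integral is the degree of this variety for an ample class, and so it is positive.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{affine}]
The upper bounds are Proposition \ref{upper}. Proposition \ref{lower} gives $\delta(\V_\nu*\V_\sigma)\ge\delta(H_\tau(\V_\nu*\V_\sigma))\ge n(\kappa)$, which proves Theorem \ref{affine}.

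Put $A=T_{\nu,0}\boxtimes T_{\sigma,0}$ and $B=T_{0,\check\nu}\boxtimes T_{0,\tau}$. By Propositions \ref{mixed} and \ref{lower},
$$\delta(A)=\delta(A\boxtimes T_{0,\tau})=\delta(T_{\nu,0}\boxtimes T_{\sigma,\tau})\ge n(\kappa).$$
Passing to $\check\g$ exchanges $p_\alpha$ with $p'_\alpha$ and $\sigma$ with $\tau$, so likewise $\delta(B)\ge\check n(\kappa)$. Finally $A\boxtimes B\cong T_{\nu,\check\nu}\boxtimes T_{\sigma,\tau}$, and Proposition \ref{mixed} gives $\delta(A\boxtimes B)\ge n(\kappa)+\check n(\kappa)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
At a nondegenerate admissible level, $\la\rho,\check\alpha\ra<p_\alpha$ and $\la\alpha,\check\rho\ra<p'_\alpha$ for all $\alpha>0$. Hence $\nu=\rho$, $\check\nu=\check\rho$ and $n(\kappa)=\check n(\kappa)=N$.
\end{proof}

\begin{remark}
{\em At these levels $\mathcal E=W\rho$, and the proof of Lemma \ref{cyclic} gives $\mathcal M/\ep\mathcal M\cong\mathcal C$. So a generalized eigenspace of $T_{\rho,0}\boxtimes T_{\sigma,\tau}$ maps onto the cohomology ring of the flag variety. There $L_{nil}$ acts as multiplication by the ample class $\rho/\kappa$.}
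\end{remark}

\section{Examples}

For $\g=\mathfrak{sl}_2$ and $p,p'\ge2$, the extremal module is $\mathcal K_{2,2}\boxtimes\mathcal K_{p,p'}$ in the notation of \cite{MS}. It is glued from the four Kac modules $\mathcal K_{p\pm1,p'\pm1}$ and has rank three. This matches the four lattice modules in \cite{AM2}. If exactly one of $p,p'$ equals $1$, the maximal rank is two.

For $\g=\mathfrak{sl}_3$, the number $n(p/p')$ is $0$, $2$ or $3$ according as $p=1$, $p=2$ or $p\geq3$. The $\W_3$-algebra thus has the following maximal ranks.
$$
\begin{array}{c|cccc}
(p,p')&(1,2)&(2,3)&(3,4)&(4,5)\\ \hline
c&-10&-2&0&4/5\\
\text{rank}&3&6&7&7
\end{array}
$$
For $\mathfrak{sl}_m$, the number $n(p/p')$ is half the dimension of the largest nilpotent orbit on which $x^p=0$. For $E_8$ with $p,p'\ge30$, the maximal rank is $241$.

Our bound concerns the modules generated by Kac modules under fusion, and their subquotients. Some restriction of this kind is necessary, since non-semisimple Fock modules have Jordan blocks of every size.

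We have also not treated the extension of $\W^\kappa$ that plays the role of $\W_{p,p'}$. For simply-laced $\g$, this is the common kernel $\W_{p,p'}(\g)$ of the two families of screenings in the lattice vertex algebra of $\sqrt{pp'}\,Q$. Theorem \ref{main} suggests the following higher rank form of the main result of \cite{AM2}.

\begin{conjecture}
For $p,p'$ at least the Coxeter number, $\W_{p,p'}(\g)$ has a module of $L(0)$-nilpotent rank $\dim\g-\mathrm{rank}\,\g+1$ that contains $T_{\rho,\check\rho}\boxtimes T_{\sigma,\tau}$ as a $\W^\kappa$-submodule.
\end{conjecture}

\begin{thebibliography}{FGST}

\bibitem[AM1]{AM1} D. Adamovi\'c and A. Milas, Logarithmic intertwining operators and $\W(2,2p-1)$-algebras, J. Math. Phys. 48 (2007).

\bibitem[AM2]{AM2} D. Adamovi\'c and A. Milas, An explicit realization of logarithmic modules for the vertex operator algebra $\W_{p,p'}$, J. Math. Phys. 53 (2012).

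\bibitem[Ar]{Ar} T. Arakawa, Representation theory of $\W$-algebras, Invent. Math. 169 (2007).

\bibitem[AF]{AF} T. Arakawa and E. Frenkel, Quantum Langlands duality of representations of $\W$-algebras, Compos. Math. 155 (2019), arXiv:1807.01536.

\bibitem[BGS]{BGS} A. Beilinson, V. Ginzburg and W. Soergel, Koszul duality patterns in representation theory, J. Amer. Math. Soc. 9 (1996).

\bibitem[CDN]{CDN} T. Creutzig, G. Dhillon and S. Nakatsuka, The Kazhdan--Lusztig category of $\W$-algebras of simply-laced Lie algebras at irrational levels, arXiv:2603.04667.

\bibitem[DPS]{DPS} F. De Mari, C. Procesi and M. Shayman, Hessenberg varieties, Trans. Amer. Math. Soc. 332 (1992).

\bibitem[EF]{EF} H. Eberle and M. Flohr, Virasoro representations and fusion for general augmented minimal models, J. Phys. A 39 (2006).

\bibitem[FGST]{FGST} B. Feigin, A. Gainutdinov, A. Semikhatov and I. Tipunin, Logarithmic extensions of minimal models: characters and modular transformations, Nuclear Phys. B 757 (2006).

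\bibitem[Fi]{Fi} P. Fiebig, The combinatorics of category $\mathcal O$ over symmetrizable Kac--Moody algebras, Transform. Groups 11 (2006).

\bibitem[FB]{FB} E. Frenkel and D. Ben-Zvi, Vertex algebras and algebraic curves, 2nd ed., Amer. Math. Soc., 2004.

\bibitem[FZ]{FZ} I. Frenkel and Y. Zhu, Vertex operator algebras associated to representations of affine and Virasoro algebras, Duke Math. J. 66 (1992).

\bibitem[GL]{GL} S. Gaussent and P. Littelmann, LS galleries, the path model, and MV cycles, Duke Math. J. 127 (2005).

\bibitem[H]{H} Y.-Z. Huang, $C_1$-cofiniteness and vertex tensor categories, preprint (2025).

\bibitem[HLZ]{HLZ} Y.-Z. Huang, J. Lepowsky and L. Zhang, Logarithmic tensor category theory, III: Intertwining maps and tensor product bifunctors, preprint (2010).

\bibitem[KT]{KT} M. Kashiwara and T. Tanisaki, Characters of irreducible modules with non-critical highest weights over affine Lie algebras, in Representations and quantizations (Shanghai, 1998), 2000.

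\bibitem[KL]{KL} D. Kazhdan and G. Lusztig, Tensor structures arising from affine Lie algebras I, II, J. Amer. Math. Soc. 6 (1993).

\bibitem[Li1]{Li1} H. Li, The physics superselection principle in vertex operator algebra theory, J. Algebra 196 (1997).

\bibitem[Li2]{Li2} H. Li, Abelianizing vertex algebras, Comm. Math. Phys. 259 (2005).

\bibitem[Lu1]{Lu1} G. Lusztig, Singularities, character formulas, and a $q$-analog of weight multiplicities, Ast\'erisque 101--102 (1983).

\bibitem[Lu2]{Lu2} G. Lusztig, Cells in affine Weyl groups, Adv. Stud. Pure Math. 6 (1985).

\bibitem[MS]{MS} R. McRae and V. Sopin, Fusion and (non)-rigidity of Virasoro Kac modules in logarithmic minimal models at $(p,q)$-central charge, Phys. Scr. 99 (2024).

\bibitem[MRR]{MRR} A. Morin-Duchesne, J. Rasmussen and D. Ridout, Boundary algebras and Kac modules for logarithmic minimal models, Nuclear Phys. B 899 (2015).

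\bibitem[Na]{Na} H. Nakano, Projective covers of the simple modules for the triplet $W$-algebra $\W_{p_+,p_-}$, arXiv:2305.12448.

\bibitem[PRZ]{PRZ} P. Pearce, J. Rasmussen and J.-B. Zuber, Logarithmic minimal models, J. Stat. Mech. (2006), P11017.

\bibitem[RP]{RP} J. Rasmussen and P. Pearce, Fusion algebras of logarithmic minimal models, J. Phys. A 40 (2007).

\bibitem[SVV]{SVV} P. Shan, M. Varagnolo and E. Vasserot, Koszul duality of affine Kac--Moody algebras and cyclotomic rational double affine Hecke algebras, Adv. Math. 262 (2014).

\bibitem[So1]{So1} W. Soergel, Kategorie $\mathcal O$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe, J. Amer. Math. Soc. 3 (1990).

\bibitem[So2]{So2} W. Soergel, Kazhdan--Lusztig polynomials and a combinatoric for tilting modules, Represent. Theory 1 (1997).

\bibitem[TW]{TW} A. Tsuchiya and S. Wood, On the extended $W$-algebra of type $\mathfrak{sl}_2$ at positive rational level, Int. Math. Res. Not. (2015).

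\end{thebibliography}

\end{document}
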